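\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=16cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Mip}{\mathcal{M}_{i\mathfrak{p}}}
\newcommand{\SG}{\mathcal{S}_G}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem 1.1}

\title{Semistable points and the Kempf--Ness function}
\author{Claude}
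\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heinzner and St\"otzel proved that semistability is an open condition
for actions of real reductive groups on K\"ahlerian spaces. We give a
short proof of their theorem, in its full generality, by minimizing
the Kempf--Ness function near a point of the zero fiber. It needs no
quotient, no slice theorem and no gradient flow.
\end{abstract}

\maketitle

\section{Introduction}

Let $U^\CC=U\exp(i\fu)$ be the complexification of a compact Lie group
$U$. We fix a \emph{compatible} Lie subgroup $G$ of $U^\CC$. Thus,
with $K:=G\cap U$ and $\fp:=\fg\cap i\fu$, the map
$(k,\xi)\mapsto k\exp\xi$ takes $K\times\fp$ diffeomorphically onto
$G$. The groups need not be connected, and $G$ need not be closed.

Suppose that $U^\CC$ acts holomorphically on a reduced complex space
$Z$, possibly singular and non-compact, and that $U$ preserves a
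K\"ahlerian structure $\omega$ with a continuous equivariant momentum
map $\mu\colon Z\to\fu^*$. Locally $\omega$ is given by continuous
strictly plurisubharmonic potentials $\rho$. We need smoothness of
$\rho$ and $\mu$ only on the \emph{strata} of $Z$, that is, on the
regular part of $Z$, on the regular part of its singular set, and so
on. These are $U^\CC$-stable complex manifolds which cover $Z$. On each
of them
\[
\omega=-dd^c\rho,\qquad d\mu^\xi=\iota_{\xi_Z}\omega,\qquad
\grad\mu^\xi=J\xi_Z\qquad(\xi\in\fu),
\]
where $J$ is the complex structure, $d^c\rho:=d\rho\circ J$,
$\mu^\xi(z):=\mu(z)(\xi)$, and $\xi_Z$ is the vector field with flow
$\exp(t\xi)$.

Restricting linear forms from $\fu$ to $i\fp$ turns $\mu$ into a
$K$-equivariant map $\mu_{i\fp}\colon Z\to(i\fp)^*$. We write
$\Mip(\beta)$ for its fiber over $\beta$ and $\Mip$ for its zero fiber.
Given $Q\subset Z$, put
$\SG(Q):=\{z\in Z;\ \overline{G\cdot z}\cap Q\neq\emptyset\}$. The
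points of $\SG(\Mip)$ are called \emph{semistable}. Our purpose is to
give a simple proof of the main result of \cite{HSt07}.

\begin{theorem}[Heinzner--St\"otzel]\label{main}
Each of the sets $\SG(\Mip(\beta))$, $\beta\in(i\fp)^*$, is an open
subset of $Z$.
\end{theorem}

Openness of the semistable set was known earlier for $G=U^\CC$ (see
\cite{HL94,HH96}) and for commutative $U$ (\cite{HS07}). The proof in
\cite{HSt07} builds on this theory. It uses the topological Hilbert
quotients of \cite{HS07}, plurisubharmonic exhaustions of orbits, a
convexity theorem for momentum images, and the gradient flow of
$\lVert\mu_{i\fp}\rVert^2$. We know of no other proof in this
generality; later accounts such as \cite{BW22} quote the result. An
elementary treatment of linear actions is given in \cite{BL17}.

None of these results is used below. Apart from basic properties of
analytic sets, we quote three classical facts: the conjugacy of the
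maximal commutative subspaces of $\fp$, the linearization of a compact
torus action at a fixed point, and, for $\beta\neq0$, the K\"ahlerian
structure of a coadjoint orbit.

\section{Outline of the proof}\label{outline}

We begin with two reductions, as in \cite{HSt07}. The closure
$\overline G=\overline K\exp\fp$ is compatible, and it has the same
$\fp$ and the same orbit closures as $G$. So \emph{from now on $G$ is
closed and $K$ is compact}. Next, if $V$ is open and
$Q\subset V\subset\SG(Q)$, then every orbit in the $G$-stable set
$\SG(Q)$ meets $V$, so that $\SG(Q)=G\cdot V$ is open. Hence we only
have to prove that \emph{$\SG(\Mip(\beta))$ contains a neighborhood of
each point of $\Mip(\beta)$}.

Let $x\in\Mip$. For $z$ close to $x$ we try to minimize the Kempf--Ness
function $g\mapsto\Psi(z,g)$, whose critical points correspond to the
zeros of $\mu_{i\fp}$ on $G\cdot z$. The heart of the proof is
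Proposition~\ref{sublevel}: if $\xi\in\fp$ and $\Psi(z,\exp\xi)\le0$,
then $\exp(\xi)\cdot z$ is still close to $x$, however large $\xi$ may
be, and $\Psi(z,\exp\xi)$ is close to $0$. A minimizing sequence
therefore accumulates in $Z$, and its accumulation points lie in
$\Mip$.

The proposition takes the place of a statement in \cite{HSt07} about
the sublevel sets of $\lVert\mu_{i\fp}\rVert^2$. As there, we use
conjugation by $K$ to pass to a commutative subgroup. The gain from
working with $\Psi$ is that, by convexity, the inequality
$\Psi(z,\exp\xi)\le0$ survives when $\xi$ is shortened. This moves any
counterexample into one coordinate chart, where it can be excluded by
hand.

The case of a general $\beta$ follows by shifting, in the same way as
in \cite{HSt07}.

\section{The Kempf--Ness function}

The function in this section originates in \cite{KN79}. It was
introduced for K\"ahler manifolds in \cite{Mu00}; see also \cite{GRS21}
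and, for real groups, \cite{BZ17}. We include the usual proof of its
properties to make clear that singularities of $Z$ do no harm.

For $\xi\in\fp$ let $f^\xi:=\mu^{-i\xi}$. Then $\grad f^\xi=\xi_Z$ on
every stratum, and $\Mip$ is the common zero set of the functions
$f^\xi$. Define a continuous function $\Psi\colon Z\times G\to\RR$ by
\[
\Psi(z,k\exp\xi):=\int_0^1f^\xi(\exp(t\xi)\cdot z)\,dt
\qquad(k\in K,\ \xi\in\fp).
\]

\begin{lemma}\label{KN}
Let $z\in Z$, $g,h\in G$, $k\in K$ and $\xi\in\fp$.
\begin{enumerate}
\item $\Psi(z,k)=0$ and
$\Psi(z,kg)=\Psi(z,g)=\Psi(k\cdot z,kgk^{-1})$.
\item The function $t\mapsto\Psi(z,\exp t\xi)$ is convex and has
derivative $f^\xi(z)$ at $t=0$. It is strictly convex unless
$\exp(\RR\xi)$ fixes $z$.
\item $\Psi(z,hg)=\Psi(z,g)+\Psi(g\cdot z,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition and the equivariance of $\mu$ give (1). The first two
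derivatives of the function in (2) are the values of $f^\xi$ and
$\lVert\xi_Z\rVert^2$ at $\exp(t\xi)\cdot z$. This gives (2).

For (3) we work in the stratum of $z$. Extend $\xi\mapsto f^\xi$
linearly to $\fg=\fk\oplus\fp$ by zero on $\fk$. Let $\sigma$ be the
one-form on $G$ whose value on the right invariant field given by
$\xi\in\fg$ is $g\mapsto f^\xi(g\cdot z)$. On two such fields $d\sigma$
takes the value
\[
\bigl(\xi_Zf^\eta-\eta_Zf^\xi+f^{[\xi,\eta]}\bigr)(g\cdot z).
\]
For $\xi\in\fk$ this vanishes by equivariance. For $\xi,\eta\in\fp$ it
vanishes because $\xi_Zf^\eta=\langle\xi_Z,\eta_Z\rangle$ is symmetric
and $[\xi,\eta]\in\fk$. So $\sigma$ is a closed form on
$G\cong K\times\fp$, and it restricts to zero on $K$. By the Poincar\'e
lemma, integration along the rays $t\mapsto k\exp t\xi$ yields a
primitive of $\sigma$, and by equivariance this primitive is
$\Psi(z,\cdot)$. Consequently the two sides of (3) have the same
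differential with respect to $h$. They agree on $K$, which meets every
component of $G$.
\end{proof}

\section{Coordinates at a point of the zero fiber}

Fix a maximal commutative subspace $\fa$ of $\fp$. Then
$\fp=\Ad(K)\fa$ (\cite[Proposition~7.29]{Kn02}, applied to the identity
component of $G$). For $x\in Z$ let $\fa_x$ be the space of all
$\eta\in\fa$ such that $\exp(\RR\eta)$ fixes $x$. Near a point of the
zero fiber, $\exp\fa_x$ acts diagonally and $\Psi$ measures the change
of a K\"ahlerian potential. In precise terms, we have

\begin{lemma}\label{chart}
Let $x\in\Mip$. An open neighborhood $B$ of $x$ can be identified with
a closed analytic subset of the open unit ball in some $\CC^N$, with
$x=0$, so that the following holds. There are real linear forms
$\lambda_1,\dots,\lambda_N$ on $\fa_x$ and a continuous function
$\rho\colon B\to\RR$ with $\rho(x)=0$ such that, writing
\[
e^\eta v:=\bigl(e^{\lambda_1(\eta)}v^1,\dots,
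e^{\lambda_N(\eta)}v^N\bigr),
\]
we have
\begin{equation}\label{local}
\exp(\eta)\cdot v=e^\eta v\in B\qquad\text{and}\qquad
\Psi(v,\exp\eta)=\rho(e^\eta v)-\rho(v)
\end{equation}
for all $v\in B$ and $\eta\in\fa_x$ with $|e^\eta v|<1$.
\end{lemma}

\begin{proof}
Since the action is holomorphic, the compact torus
$T:=\overline{\exp(i\fa_x)}$ fixes $x$. We use Cartan's linearization
(see \cite[\S2.2]{Ak95}): take a local holomorphic embedding of $(Z,x)$
into its Zariski tangent space whose differential at $x$ is the
identity, and average it over $T$. The result identifies a $T$-stable
neighborhood $B$ of $x$ equivariantly with a closed analytic subset of
a ball around $0$ in a unitary representation of $T$. In suitable
coordinates $\exp(i\eta)$ acts by the diagonal matrix with entries
$e^{i\lambda_j(\eta)}$. We may shrink the ball whenever we wish, and we
always rescale its radius to $1$. In particular we may assume that
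$\omega$ has a potential $\rho$ on $B$. After averaging over $T$ and
adding a constant, $\rho$ is $T$-invariant and $\rho(x)=0$.

Let $v\in B$ and $|e^\eta v|<1$. As $t\mapsto|e^{t\eta}v|^2$ is convex,
$e^{t\eta}v$ stays in the ball for $t\in[0,1]$. The set of $t\in[0,1]$
with $\exp(t\eta)\cdot v=e^{t\eta}v\in B$ contains $0$, and it is closed
because $B$ is closed in the ball. It is also open. Indeed, for $w\in B$
the holomorphic maps $s\mapsto\exp(s\eta)\cdot w$ and
$s\mapsto e^{s\eta}w$ agree on $i\RR$, hence for all small $s\in\CC$.
This proves the first formula.

On the regular part of $B$, invariance of $\rho$ and Cartan's formula
for the Lie derivative give
\[
0=L_{(-i\eta)_Z}d^c\rho=d(\eta_Z\rho-f^\eta).
\]
Thus $\eta_Z\rho-f^\eta$ equals a constant $c$ on each connected
component $C$ of the regular part. Suppose that $x\in\overline C$. For
$v\in C$ near $x$, integration along the flow gives
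$c=\rho(e^\eta v)-\rho(v)-\Psi(v,\exp\eta)$. Letting $v\to x$ we find
$c=-f^\eta(x)=0$. The sets $\overline C$ are the irreducible components
of $B$ and form a locally finite family, so a smaller ball meets only
those which contain $x$. After this shrinking, $\eta_Z\rho=f^\eta$ on
the whole regular part for every $\eta\in\fa_x$. The second formula
follows by integration if $v$ is regular, and by continuity for all $v$.
\end{proof}

\section{Sublevel sets near the zero fiber}

We come to the main step.

\begin{proposition}\label{sublevel}
Let $z_n\to x\in\Mip$, and let $\xi_n\in\fp$ satisfy
$\Psi(z_n,\exp\xi_n)\le0$. Then
\[
\exp(\xi_n)\cdot z_n\to x\qquad\text{and}\qquad
\Psi(z_n,\exp\xi_n)\to0.
\]
\end{proposition}

\begin{proof}
The hypotheses pass to subsequences, so it is enough to obtain the
conclusion along some subsequence. Choose $k_n\in K$ with
$\Ad(k_n)\xi_n\in\fa$; we may assume that $k_n\to k$. By
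Lemma~\ref{KN}\,(1) we can replace $z_n$, $\xi_n$, $x$ by
$k_n\cdot z_n$, $\Ad(k_n)\xi_n$, $k\cdot x$. So let $\xi_n\in\fa$.

Apply Lemma~\ref{chart} at $x$ and discard the finitely many $z_n$
outside $B$. Choose a complement $\fb$ of $\fa_x$ in $\fa$, with some
norm, and write
\[
\xi_n=\eta_n+\zeta_n\in\fa_x\oplus\fb,\qquad
v_n:=e^{\eta_n}z_n\in\CC^N.
\]
Whenever $|v_n|<1$, \eqref{local} and Lemma~\ref{KN}\,(3) give
$v_n\in B$, $\exp(\xi_n)\cdot z_n=\exp(\zeta_n)\cdot v_n$ and
\begin{equation}\label{split}
\Psi(z_n,\exp\xi_n)=\rho(v_n)-\rho(z_n)+\Psi(v_n,\exp\zeta_n).
\end{equation}
Both assertions therefore follow once we know that
$|v_n|+|\zeta_n|\to0$.

Suppose instead that $|v_n|+|\zeta_n|>\varepsilon>|z_n|$ along a
subsequence, for some $\varepsilon\in(0,1)$. By the intermediate value
theorem we can multiply $\xi_n$ by a factor in $(0,1)$ so as to achieve
$|v_n|+|\zeta_n|=\varepsilon$. By convexity we still have
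$\Psi(z_n,\exp\xi_n)\le0$. Along a further subsequence $v_n\to v\in B$
and $\zeta_n\to\zeta\in\fb$, where $|v|+|\zeta|=\varepsilon$. Consider
the continuous function
\[
F\colon B\to\RR,\qquad F(w):=\rho(w)+\Psi(w,\exp\zeta).
\]
Passing to the limit in \eqref{split} shows that $F(v)\le0$. On the
other hand, since $x\in\Mip$, Lemma~\ref{KN}\,(2) shows that
$F(x)=\Psi(x,\exp\zeta)\ge0$, with strict inequality if $\zeta\neq0$.
As $v=x$ would force $\zeta\neq0$, we conclude that $v\neq x$.

If $v^j\neq0$, then $\lambda_j(\eta_n)\to+\infty$, because $z_n^j\to0$
while $e^{\lambda_j(\eta_n)}z_n^j\to v^j$. Hence for one large $n$ the
element $\eta:=\eta_n$ satisfies $\lambda_j(\eta)>0$ whenever
$v^j\neq0$. (This is the simplest instance of the Hilbert--Mumford
argument for tori.) The curve $\exp(t\eta)\cdot v=e^{t\eta}v$, $t\le0$,
thus stays in $B$ and tends to $x$ as $t\to-\infty$. Since $\eta$ and
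$\zeta$ commute, \eqref{local} and Lemma~\ref{KN}\,(3) yield
\[
F(e^{t\eta}v)=\rho(v)+\Psi\bigl(v,\exp(\zeta+t\eta)\bigr)
=F(v)+\Psi(\exp(\zeta)\cdot v,\exp t\eta)\qquad(t\le0).
\]
The group $\exp(\RR\eta)$ moves $v$, hence also $\exp(\zeta)\cdot v$, so
this function of $t$ is strictly convex. It has the finite limit $F(x)$
at $-\infty$ and is therefore strictly increasing. Thus
$F(v)>F(x)\ge0$, a contradiction.
\end{proof}

\section{Points near the zero fiber are semistable}

On compact K\"ahler manifolds, and on their products with
representation spaces, a lower bound for the Kempf--Ness function of
$U^\CC$ is known to imply semistability (\cite{GRS21,PR25}). For an
arbitrary $Z$ a minimizing sequence might leave every compact set.
Proposition~\ref{sublevel} rules this out near $\Mip$.

\begin{theorem}\label{zero}
Every $x\in\Mip$ has a neighborhood consisting of semistable points.
\end{theorem}

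\begin{proof}
Let $W$ be a compact neighborhood of $x$. By
Proposition~\ref{sublevel} there is a neighborhood $V$ of $x$ such that,
for all $z\in V$ and $\xi\in\fp$,
\[
\Psi(z,\exp\xi)\le0\quad\Longrightarrow\quad
\exp(\xi)\cdot z\in W\ \text{ and }\ \Psi(z,\exp\xi)\ge-1.
\]
Let $z\in V$. Then
$m:=\inf_{g\in G}\Psi(z,g)=\inf_{\xi\in\fp}\Psi(z,\exp\xi)$ lies in
$[-1,0]$. Choose $g_n\in\exp\fp$ with $\Psi(z,g_n)\le0$ and
$\Psi(z,g_n)\to m$. The points $g_n\cdot z$ lie in $W$, so we may assume
that they converge to some $y\in\overline{G\cdot z}$. For every $g\in G$
we obtain
\[
\Psi(y,g)=\lim_{n\to\infty}\Psi(g_n\cdot z,g)
=\lim_{n\to\infty}\bigl(\Psi(z,gg_n)-\Psi(z,g_n)\bigr)\ge0.
\]
So for each $\xi\in\fp$ the function $t\mapsto\Psi(y,\exp t\xi)$ has a
minimum at $t=0$. Its derivative there is $f^\xi(y)$. Hence $y\in\Mip$.
\end{proof}

\section{Shifting}

Let $\beta\in(i\fp)^*$. Choose a $U$-invariant inner product on $i\fu$,
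and let $b\in\fp$ be the vector with $\beta(-i\xi)=\langle b,\xi\rangle$
for all $\xi\in\fp$. The same formula, read for $\xi\in i\fu$, extends
$\beta$ to an element of $\fu^*$.

We use the classical description of the coadjoint orbit
$O:=U\cdot\beta$ as a flag manifold (see \cite[Chapter~8]{Be87}). It has
a canonical $U$-invariant K\"ahlerian structure with momentum map
$\alpha\mapsto-\alpha$, and $U^\CC$ acts holomorphically on $O$,
extending the action of $U$. The isotropy algebra
$\fq\subset\fu^\CC$ of $\beta$ is the sum of the eigenspaces of $\ad b$
with eigenvalues $\le0$.

The next lemma is due to \cite{HSt07}, where it is derived from a
structure theorem for compatible subgroups. We get it instead from the
standard argument that $\fk$ and a parabolic subalgebra span $\fg$
(compare \cite[Lemma~4.1]{HSS08}).

\begin{lemma}\label{orbit}
The compact set $K\cdot\beta\subset O$ is $G$-stable.
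\end{lemma}

\begin{proof}
Since $b\in\fp$, the algebra $\fg$ is spanned by eigenvectors of $\ad b$
with real eigenvalues. Let $\theta$ be the automorphism of $\fg$ which
is $1$ on $\fk$ and $-1$ on $\fp$. If $\xi\in\fg$ has eigenvalue
$\lambda>0$, then $\theta\xi$ has eigenvalue $-\lambda$, so
$\xi=(\xi+\theta\xi)-\theta\xi\in\fk+\fq$. Hence $\fg\subset\fk+\fq$.
The vector fields induced by $\fg$ are thus tangent to the compact
submanifold $K\cdot\beta$ at $\beta$, and by $K$-equivariance at all of
its points. So $K\cdot\beta$ is stable under $\exp\fp$ as well as
under $K$.
\end{proof}

It remains to put the pieces together.

\begin{maintheorem}
Each of the sets $\SG(\Mip(\beta))$, $\beta\in(i\fp)^*$, is an open
subset of $Z$.
\end{maintheorem}

\begin{proof}
Give $Z\times O$ the diagonal action, the product K\"ahlerian structure
and the momentum map $\hat\mu(z,\alpha):=\mu(z)-\alpha$. Its strata are
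the products of the strata of $Z$ with $O$, so our assumptions hold for
it.

Let $x\in\Mip(\beta)$. Then $\hat\mu_{i\fp}(x,\beta)=0$. By
Theorem~\ref{zero}, for all $z$ in a neighborhood of $x$ the closure of
$G\cdot(z,\beta)$ contains a zero of $\hat\mu_{i\fp}$. By
Lemma~\ref{orbit} this zero has the form $(y,k\cdot\beta)$ with
$y\in\overline{G\cdot z}$ and $k\in K$. Then $(k^{-1}\cdot y,\beta)$ is
a zero of $\hat\mu_{i\fp}$ too, so that
$k^{-1}\cdot y\in\overline{G\cdot z}\cap\Mip(\beta)$. Thus
$\SG(\Mip(\beta))$ contains a neighborhood of $x$. By
section~\ref{outline} this completes the proof.
\end{proof}

\end{document}
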